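# Sharp root counts for two-sided quaternionic polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a two-sided quaternionic polynomial of the form $q^d$ plus terms of lower degree has at most $d^2(d^2-2d+2)$ simple roots, and that this bound is attained for every $d\ge2$. This settles a problem left open by Laniewski. We also find all possible root counts when every root is simple, prove the corresponding sharp bound in every dimension, and give bounds for arbitrary leading words. Finally, we remove the non-degeneracy hypothesis on the perturbation from Laniewski's count of the roots into which a sphere splits. The bound $2(D^2+D+1)$ for perturbations of degree $D$ then fails. The true maximum is asymptotic to $D^3$ along a fixed perturbation, and to $D^4$ over all small perturbations.

## 1. Introduction

A two-sided quaternionic polynomial is a finite sum of words $a_0qa_1q\cdots qa_k$ with $a_i\in\mathbb H$. The polynomials of degree at most $k$ give exactly the real polynomial maps $\mathbb R^4\to\mathbb R^4$ of degree at most $k$ [L, §2.1]. A root is *simple* if the derivative there is invertible. We use throughout that simple roots persist under small perturbations.

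For a non-zero homogeneous polynomial map $\Phi:\mathbb R^{n+1}\to\mathbb R^{n+1}$ of degree $d$, put
$$M(\Phi)=\max_{\deg f<d}\#\{\text{simple real roots of }\Phi+f\}.$$
Write $M_d=M(q^d)$ for the quaternionic power map.

### Previous results

Eilenberg and Niven [EN] proved that a polynomial whose leading form is a single word has a root. See [IN] for extensions, including to octonions. A one-sided polynomial of degree $d$ has at most $d$ isolated roots [PS]. In the complex plane, Wilmshurst's harmonic polynomials show that $M(z^d)=d^2$ [W].

The best previous bounds on $M_d$ that we know are those of Laniewski [L, §§9.4–9.6]. They are $M_2=8$, the Bézout bound $M_d\le d^4$, and
$$M_d\ge d(d-1)(d^2-2d+3)\quad(d\text{ even}),\qquad M_d\ge(d-1)(d^2-d+1)+1\quad(d\text{ odd}).$$
The exact maximum is left open there.

Laniewski also studies a normally non-degenerate sphere of roots under a perturbation $\varepsilon H$ with $\deg H\le D$. If the tangential part of $\operatorname{Im}H$ on the sphere has only non-degenerate zeros, then the sphere splits into at most $2(D^2+D+1)$ roots, and this is sharp. The degenerate case is left unsettled [L, §9.3].

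### New results

Write $q=x_0+v\in\mathbb R\oplus\mathbb R^n$ with $v=(x_1,\dots,x_n)$. Define
$$q^d=A_d(x_0,|v|^2)+B_d(x_0,|v|^2)\,v,\qquad\text{where }(x+iy)^d=A_d(x,y^2)+iyB_d(x,y^2).$$
For $n=1,3,7$ this is the complex, quaternionic and octonionic power.

**Theorem 1.** *Let $d\ge2$ and $n\ge1$.*

*(a) On $\mathbb R\oplus\mathbb R^n$ one has $M(q^d)=d\sum_{k=0}^n(d-1)^k$. In particular,*
$$M_d=d^2(d^2-2d+2).$$

*(b) There are real univariate polynomials $p_0,\dots,p_n$ of degree $d-1$ such that $q^d+(p_0(x_0),\dots,p_n(x_n))$ has exactly $M(q^d)$ roots, all simple.*

*(c) Let $n$ be odd. Among the maps $q^d+f$ with $\deg f<d$ and all roots simple, the root counts that occur are exactly $d,\,d+2,\,d+4,\dots,M(q^d)$.*

| $d$ | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|
| lower bound in [L] | 8 | 15 | 132 | 85 | 810 |
| upper bound in [L] | 8 | 81 | 256 | 625 | 1296 |
| $M_d$ | 8 | **45** | **160** | **425** | **936** |

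The next theorem covers the whole Eilenberg–Niven class. For every word, the deficit from the Bézout number has exact order $d^3$. The maximum does depend on the word.

**Theorem 2.** *Let $W=a_0qa_1q\cdots qa_d$ with $d\ge2$ and all $a_i\in\mathbb H\setminus\{0\}$. Put $h=\lceil d^2/2\rceil$. Then*
$$d^2(d-1)^2\le M(W)\le d^2(d-1)^2+h(d-1)+\frac{h^2}{d}=d^4-\tfrac54d^3+O(d^2).$$
*For $d=3$ one has $M(W)\le51$, with equality for $W=qiqjq$.*

For the last theorem, write a quaternion as $q=x+v$ and put $s=|v|^2$. Let
$$F(q)=A(x,s)+B(x,s)\,v$$
have degree $N$, where $A,B$ are real polynomials. Suppose that $(x_*,s_*)$ is a simple zero of $(A,B)$ with $s_*>0$. Then $F$ vanishes on the sphere $\Sigma=\{x=x_*,\ s=s_*\}$. This setting includes all the normally non-degenerate spheres of [L].

Fix a bounded neighbourhood $U$ of $\Sigma$ whose closure contains no other root of $F$. Let $z(G)$ be the number of simple roots of $G$ in $U$. With $H$ ranging over the polynomial maps of degree at most $D$, define
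$$Z_{\rm fix}(D)=\sup_H\,\limsup_{\varepsilon\to0}z(F+\varepsilon H),\qquad Z_{\rm all}(D)=\limsup_{H\to0}z(F+H).$$

**Theorem 3.** *Let $D\ge2$ and put $K_l=\sum_{i=0}^lN^iD^{l-i}$. Then*
$$2D^2\lfloor D/2\rfloor\le Z_{\rm fix}(D)\le K_3+K_2+2D^2,$$
$$2D^2(D-1)\lfloor D/2\rfloor\le Z_{\rm all}(D)\le\max(N,D)^4.$$
*Hence, for every such $F$ and $\Sigma$,*
$$Z_{\rm fix}(D)=D^3+O(D^2),\qquad Z_{\rm all}(D)=D^4+O(D^3).$$

Thus $Z_{\rm fix}(D)$ exceeds $2(D^2+D+1)$ for all $D\ge4$, and $Z_{\rm all}(D)$ does so for all $D\ge3$.

All our upper bounds concern simple roots, as in the definition of $M_d$ in [L]. We do not determine the maximum over all words for $d\ge4$, or the lower-order terms in Theorem 3.

Sections 2 and 3 give an upper bound and a construction for an arbitrary leading form. Sections 4 and 5 apply them, and Section 6 is independent. In Sections 2–5 we write $m=d-1$.

## 2. An upper bound for any leading form

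Let $\Phi=(\Phi_0,\dots,\Phi_n)$. The *projective degree* $\delta_k(\Phi)$ is the number of points on a generic $k$-plane of $\mathbb P^n_{\mathbb C}$ at which $\Phi\ne0$ and $k$ generic linear combinations of the $\Phi_i$ vanish [H, Lecture 19]. It is finite, and $\delta_0=1$.

**Proposition 4.** *For $d\ge2$,*
$$M(\Phi)\le m^{n+1}+\sum_{k=0}^n\delta_k(\Phi)\,m^{n-k}.$$

*Proof.* We use the standard correspondence between generic root counts and intersection numbers, as in [KK]. Let $V_j$ be the space of complex polynomials of degree at most $j$ on $\mathbb C^{n+1}$, and let $E$ be the span of the $\Phi_i$.

Choose a smooth projective birational model $X\to\mathbb P^{n+1}$ on which the rational maps defined by $E$ and $E+V_m$ are morphisms. These spaces then generate invertible subsheaves of the sheaf of rational functions. Write
$$E\,\mathcal O_X=\mathcal O_X(L),\qquad (E+V_m)\mathcal O_X=\mathcal O_X(T),\qquad V_j\mathcal O_X=\mathcal O_X(jH),$$
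where $H$ is the pullback of the hyperplane at infinity. The divisors $L,T,H$ are base-point free.

By Bertini's theorem, $n+1$ generic members of these linear systems meet transversally, and only inside any prescribed dense open set. This has two consequences.

First, $n+1$ generic elements of $E+V_m$ have exactly $T^{n+1}$ common zeros in $\mathbb C^{n+1}$. Here we use that this space contains the constants, so it has no base points in $\mathbb C^{n+1}$. The components of $\Phi+f$ lie in $E+V_m$, and simple roots persist. Therefore $M(\Phi)\le T^{n+1}$.

Second, $L^kH^{n+1-k}$ counts the points on a generic affine $k$-plane of $\mathbb C^{n+1}$ at which $\Phi\neq0$ and $k$ generic elements of $E$ vanish. Projecting from the origin gives $L^kH^{n+1-k}=\delta_k$ for $0\le k\le n$.

Put $R=T-mH$. From $\mathcal O_X(L)+\mathcal O_X(mH)=\mathcal O_X(T)$ we get
$$\mathcal O_X(-(T-L))+\mathcal O_X(-R)=\mathcal O_X.$$
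So $T-L$ and $R$ are effective with disjoint supports, and $R\cdot T=R\cdot L$. Since $E+V_m\subset V_d$, the divisor $H-R=dH-T$ is effective. An effective divisor has non-negative intersection with $n$ base-point-free divisors. Hence
$$T^{n+1}-(mH)^{n+1}=\sum_{k=0}^nR\,T^k(mH)^{n-k}=\sum_{k=0}^nm^{n-k}R\,L^kH^{n-k}\le\sum_{k=0}^nm^{n-k}L^kH^{n+1-k}.$$
As $H^{n+1}=1$, the proposition follows. ∎

## 3. Adding one variable at a time

The following construction is in the spirit of Harnack's method of small perturbations. We cut a curve by $m$ parallel hyperplanes together with the hyperplane at infinity, and then perturb their union.

**Lemma 5.** *Let $n\ge1$ and $d\ge2$, and put $\Phi^\flat=(\Phi_0,\dots,\Phi_{n-1})|_{x_n=0}$. Assume the following.*

1. *The map $\Phi^\flat+f$ has $K$ simple real roots, where $f=f(x_0,\dots,x_{n-1})$ has degree less than $d$.*
2. *On the affine hyperplane $x_n=1$, the system $\Phi_0=\dots=\Phi_{n-1}=0$ has $r$ simple real solutions at which $\Phi_n\neq0$.*

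*Then there is a real polynomial $p$ of degree $m$ such that $\Phi+(f,p(x_n))$ has at least $mK+r$ simple real roots.*

*Proof.* Put $G=(\Phi_0,\dots,\Phi_{n-1})+f$. For every small $c$, the restriction of $G$ to $x_n=c$ has at least $K$ simple real zeros. Fix distinct such numbers $c_1,\dots,c_m$, and consider the system
$$G(x)=0,\qquad \prod_{j=1}^m(x_n-c_j)+\varepsilon\Phi_n(x)=0.\tag{1}$$
At $\varepsilon=0$ it has at least $mK$ simple real solutions. They persist and stay bounded for small $\varepsilon$.

Now substitute $x=(y,1)/w$ with $y\in\mathbb R^n$, and multiply each equation by $w^d$. We obtain a polynomial system
$$\Phi_i(y,1)+w\,g_i(y,w)=0\quad(i<n),\qquad w\prod_{j=1}^m(1-c_jw)+\varepsilon\Phi_n(y,1)=0.$$
Let $(y^*,1)$ be one of the $r$ points in the second assumption. At $\varepsilon=0$, the point $(y,w)=(y^*,0)$ solves this system. The Jacobian there is block triangular with invertible diagonal blocks. So the solution continues to a simple real solution with
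$$w=-\varepsilon\Phi_n(y^*,1)+O(\varepsilon^2),$$
which is non-zero for small $\varepsilon\ne0$.

This gives $r$ distinct simple solutions of (1). They tend to infinity as $\varepsilon\to0$, so they differ from the first $mK$. Take $p(t)=\varepsilon^{-1}\prod_j(t-c_j)$. ∎

## 4. Proof of Theorem 1

### The upper bound

We claim that $\delta_k(q^d)\le d$ for $1\le k\le n$. After row reduction, $k$ generic linear equations in the components of $q^d$ read
$$A_d+B_d\,\ell_0(v)=0,\qquad B_d\,\ell_1(v)=\dots=B_d\,\ell_{k-1}(v)=0,$$
where the $\ell_j$ are linear forms and $\ell_1,\dots,\ell_{k-1}$ are independent.

A solution with $B_d=0$ has $A_d=0$, hence $q^d=0$, and is not counted. So the counted points satisfy $\ell_1(v)=\dots=\ell_{k-1}(v)=0$. These equations cut a generic $k$-plane down to a line. The remaining equation has degree $d$ on that line, and the counted set is finite. This proves the claim.

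Proposition 4 now gives
$$M(q^d)\le m^{n+1}+m^n+d\sum_{k=1}^nm^{n-k}=d\sum_{k=0}^nm^k.$$

### Attainment

We use induction on $n$. For $n=0$ the power map is $x_0^d$, and $p_0=\prod_{j=1}^d(x_0-j)-x_0^d$ gives $d$ simple roots.

For $n\ge1$ and $\Phi=q^d$, the map $\Phi^\flat$ is the power map in one dimension less. Consider the $d$ points
$$x_0=\cot\frac{(2j-1)\pi}{2d},\qquad x_1=\dots=x_{n-1}=0,\qquad x_n=1\qquad(1\le j\le d).$$
These values of $x_0$ are the $d$ simple zeros of $A_d(x_0,1)=\operatorname{Re}(x_0+i)^d$. At each of the points, $\Phi_0=\dots=\Phi_{n-1}=0$ and $\Phi_n=B_d=\operatorname{Im}(x_0+i)^d\ne0$. The Jacobian of $(\Phi_0,\dots,\Phi_{n-1})$ in $(x_0,\dots,x_{n-1})$ is
$$\operatorname{diag}(\partial_{x_0}A_d,\,B_d,\dots,B_d),$$
which is invertible.

Lemma 5 therefore applies with $r=d$. The recursion $K\mapsto mK+d$, started at $K=d$, gives a map $F$ of the form in (b) with $d\sum_{k=0}^nm^k$ simple roots. This proves (a).

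Suppose that $F$ had a further root $q^*$. For small $t\ne0$, the map $F(q)+t(q-q^*)$ would have a simple root at $q^*$, and all the simple roots of $F$ would persist. Since $d\ge2$, this contradicts (a). This proves (b).

### The possible counts

Let $n$ be odd. Let $\mathcal P$ be the affine space of maps $q^d+f$ with $\deg f<d$, and put $\rho=\dim\mathcal P$. Let $\Delta\subset\mathcal P$ be the set of maps with a non-simple root. Since $|q^d|=|q|^d$, the roots are locally uniformly bounded on $\mathcal P$. So $\Delta$ is closed, the root count is locally constant off $\Delta$, and all maps in $\mathcal P$ have the same Brouwer degree.

Let $e_1$ be the first basis vector of $\mathbb R^n$. The map $F_0=q^d-e_1$ has exactly $d$ roots, all in $\mathbb R\oplus\mathbb Re_1$. Its Jacobian determinant at each is $d^2|q|^{2d-2}B_d^{\,n-1}>0$. The Brouwer degree is thus $d$. Off $\Delta$, the root count is therefore at least $d$ and congruent to $d$ modulo $2$.

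It remains to show that no value is skipped. Call a root $q$ of $F$ a *fold* if $J=F'(q)$ has corank one and
$$\xi\cdot F''(q)(u,u)\ne0,$$
where $u$ spans $\ker J$ and $\xi$ spans $\ker J^{\mathsf T}$. All sets considered below are semialgebraic.

The set $I=\{(q,F):F(q)=0\}$ is a copy of $\mathbb R^\rho$. As coordinates we take $q$, the matrix $J$, and the coefficients of $f$ of degree at least two. In particular $\dim\Delta\le\rho-1$, since $\Delta$ is the projection of $\{\det J=0\}$. Note that $F''(q)$ is independent of the coordinate $J$ and is not identically zero on $I$.

*Maps with a non-simple root that is not a fold form a set of dimension at most $\rho-2$.* Such a root lies in one of three subsets of $I$.

- The set where $J$ has corank at least two has codimension four.
- The set where $F''(q)=0$ and $\det J=0$ has codimension at least two.
- In the remaining case, $F''(q)\ne0$, $J$ has corank one, and $\xi\cdot F''(q)(u,u)=0$. The corank-one matrices form a hypersurface that fibres over the pairs $([u],[\xi])\in\mathbb{RP}^n\times\mathbb{RP}^n$. The last equation defines a proper algebraic subset of this base. So this set also has codimension at least two.

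*Maps with two distinct folds form a set of dimension at most $\rho-2$.* The folds form a smooth hypersurface $I_{\rm f}\subset I$. At a fold, the tangent space of $I$ is $\{(\dot q,g):J\dot q+g(q)=0\}$. Its projection to the $g$-coordinate has kernel spanned by $(u,0)$, and its image is the hyperplane
$$\{g:\ \xi\cdot g(q)=0\}.\tag{2}$$
The derivative of $\det J$ along $(u,0)$ is a non-zero multiple of $\xi\cdot F''(q)(u,u)$. Hence $I_{\rm f}\to\mathcal P$ is an immersion with tangent hyperplane (2). Distinct points $q$ give distinct hyperplanes, because $g$ can be any affine map. Two sheets belonging to distinct folds thus meet transversally, which proves the assertion.

Now choose a generic $F_1\in\mathcal P$ near the map in (b). It has $M(q^d)$ roots. The cone with vertex $F_0$ over the two exceptional sets has dimension at most $\rho-1$, so the segment $[F_0,F_1]$ avoids these sets. The segment meets $\Delta$ only finitely often, since $F_1$ lies outside the Zariski closure of $\Delta$.

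At each meeting point there is exactly one non-simple root, and it is a fold. Near a fold, the implicit function theorem reduces the system to one equation in one variable with non-zero second derivative. Nearby maps therefore have at most two roots there. So the count changes by at most two at each meeting point. It passes from $d$ to $M(q^d)$ and keeps its parity, which proves (c). ∎

## 5. Proof of Theorem 2

Invertible real linear changes in the source and the target do not change $M$. We may thus assume $a_0=a_d=1$.

Identify $\mathbb H\otimes\mathbb C$ with the $2\times2$ complex matrices, and write $X$ for the variable. Put $\nu=\det X$ and $t_i=\operatorname{tr}(a_iX)$. On $\mathbb H$ one has $\nu=|q|^2$. The Cayley–Hamilton theorem gives
$$XYX=\operatorname{tr}(YX)\,X-\nu\operatorname{adj}Y.\tag{3}$$
Hence $W=t_1\cdots t_{d-1}X$ on the quadric $\nu=0$. Also, $\det W$ is a non-zero multiple of $\nu^d$. The zero set of $W$ in $\mathbb P^3_{\mathbb C}$ is therefore the union of the conics $C_i=\{\nu=t_i=0\}$ for $1\le i\le d-1$. These are smooth because the $a_i$ are invertible. A generic line misses them, so $\delta_1(W)=d$.

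### The lower bound

**Lemma 6.** *If $\Phi_0,\Phi_1$ are coprime real binary forms of degree $d\ge1$, then $M(\Phi_0,\Phi_1)=d^2$.*

*Proof.* The upper bound is Bézout's. For the lower bound we use induction on $d$, the case $d=1$ being clear.

By coprimality, $g=(g_0,g_1)\mapsto R=\Phi_0g_1-\Phi_1g_0$ is a linear bijection from pairs of forms of degree $d-1$ to forms of degree $2d-1$. Choose $g$ so that $R$ has $2d-1$ distinct real projective zeros. This is an open condition, so we may also take $g_0,g_1$ coprime.

On each zero line $\mathbb Ru$ of $R$ we have $g(u)=-\lambda\Phi(u)$ with $\lambda\ne0$. Thus $\lambda u$ is a root of $\Phi+g$. To see that it is simple, suppose for instance that $\Phi_0(u)\neq0$. Since
$$R=\Phi_0(\Phi_1+g_1)-\Phi_1(\Phi_0+g_0),$$
the system is locally equivalent to $R=\Phi_0+g_0=0$. The first equation defines the reduced line, and $(\Phi_0+g_0)(tu)=\Phi_0(u)t^{d-1}(t-\lambda)$.

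By induction, some $f$ with leading form $g$ has $(d-1)^2$ simple real roots. They persist as bounded roots of $\varepsilon\Phi+f$. Moreover,
$$\varepsilon^{d-1}(\varepsilon\Phi+f)(y/\varepsilon)=\Phi(y)+g(y)+O(\varepsilon),$$
so there are $2d-1$ further simple roots, of size comparable to $1/\varepsilon$. Hence $\Phi+f/\varepsilon$ has $d^2$ simple real roots. ∎

In generic real coordinates, the first two components of $W$ are coprime on the first coordinate plane, since a generic real line misses the conics. Lemma 6 and two applications of Lemma 5 with $r=0$ give $M(W)\ge d^2m^2$.

### The upper bound

Simple roots persist when the $a_i$ are perturbed. So we may assume that $a_1,\dots,a_{d-1}$ are pairwise non-proportional, and then the conics are distinct.

A generic plane $\Pi$ meets $C_i$ transversally at two points, at which $t_j\neq0$ for $j\ne i$. Let $X_0$ be one of them. In an affine chart of $\Pi$, the functions $(\nu,t_i)$ are local coordinates at $X_0$. Put $k_i=\min(i,d-i)$, and define subwords of $W$ by
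$$P_1=Xa_iX,\qquad P_{k+1}=Xa_{i-k}P_ka_{i+k}X\qquad(1\le k<k_i).$$

*Claim.* For $1\le k\le k_i$ there is an arc $t_i=\psi(\nu)$, with $\psi(0)=0$, along which $P_k=O(\nu^k)$.

For $k=1$, take $\psi=0$ and use (3). Suppose that the claim holds for some $k<k_i$. On $\nu=0$ we have $P_k=\bigl(\prod_{|j-i|<k}t_j\bigr)X$, so
$$\frac{\partial P_k}{\partial t_i}(X_0)=\tau X_0\quad\text{with }\tau\ne0.$$
Replacing $\psi$ by $\psi+c\nu^k$ thus changes $P_k$ by $c\tau\nu^kX_0+O(\nu^{k+1})$. Put $Y=a_{i-k}P_ka_{i+k}$, which remains $O(\nu^k)$. The coefficient of $\nu^k$ in $\operatorname{tr}(YX)$ changes by
$$c\tau\operatorname{tr}(a_{i-k}X_0a_{i+k}X_0)=c\tau\,t_{i-k}(X_0)\,t_{i+k}(X_0).$$
We can therefore choose $c$ to make this coefficient vanish. Then (3) gives $P_{k+1}=XYX=O(\nu^{k+1})$, which proves the claim.

It follows that all components of $W|_\Pi$ lie in an ideal $(t_i-\psi(\nu),\nu^{k_i})$ of colength $k_i$ at $X_0$. Two generic linear combinations of the components have no common curve in $\Pi$, and they meet at $X_0$ with multiplicity at least $k_i$. By Bézout's theorem,
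$$\delta_2\le d^2-2\sum_{i=1}^{d-1}\min(i,d-i)=d^2-2\lfloor d^2/4\rfloor=h.$$
The Khovanskii–Teissier inequality $\delta_1\delta_3\le\delta_2^2$ [La, §1.6] gives $\delta_3\le h^2/d$. Since $m^4+m^3+dm^2=d^2m^2$, Proposition 4 yields the stated upper bound.

### Cubic words

For $d=3$ we have $\delta_1=3$ and $\delta_2\le5$. We show that $\delta_3\le5$, still assuming that $a_1,a_2$ are non-proportional.

The quaternion $a_1^{-1}a_2$ is non-real, so it has distinct non-zero eigenvalues. Substitute $Xa_1^{-1}$ for $X$, multiply by $a_1$ on the right, conjugate and rescale. This brings $W$ to the form $X^2aX$, with $a=\operatorname{diag}(1,\mu)$ and $\mu\ne0,1$.

Represent a generic point of $\mathbb P^3$ by $Y\in SL_2(\mathbb C)$. Since $W$ is odd, each projective preimage has a representative $X$ with $W(X)=\sqrt\mu\,Y$ and $\det X=1$, for a fixed choice of $\sqrt\mu$. Put $Y'=\sqrt\mu\,Y$, $t=\operatorname{tr}X$ and $u=\operatorname{tr}(aX)$. By (3),
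$$Y'=u(tX-1)-X\operatorname{diag}(\mu,1).$$
The pair $(t,u)$ determines the diagonal of $X$, because $\mu\ne1$. It also determines the other entries, since $Y'_{12}=(ut-1)X_{12}$ and $Y'_{21}=(ut-\mu)X_{21}$ are non-zero. Taking traces gives
$$\operatorname{tr}Y'=u(t^2-1)-(1+\mu)t,\qquad\operatorname{tr}(Y'a)=u^2t-(1+\mu)u-\mu t.$$
For generic $Y$, the first equation forces $t^2\ne1$ and expresses $u$ in terms of $t$. Substituting into the second and multiplying by $(t^2-1)^2$ gives a quintic in $t$ with leading coefficient $\pm\mu$. Thus $\delta_3\le5$, and Proposition 4 gives
$$M(W)\le16+8+3\cdot4+5\cdot2+5=51.$$

Now take $W=qiqjq$ with $q=x_0+x_1i+x_2j+x_3k$. From $qiq=-2x_1q+\nu i$ and $qjq=-2x_2q+\nu j$, the components of $W$ are
$$W_0=4x_0x_1x_2-\nu x_3,\quad W_1=x_2(4x_1^2-\nu),\quad W_2=x_1(4x_2^2-\nu),\quad W_3=4x_1x_2x_3+\nu x_0.$$
Order the variables as $(x_2,x_1,x_3,x_0)$ and the components as $(W_1,W_2,W_0,W_3)$. On the first axis $W_1=-x_2^3$, so we start with three roots. We apply Lemma 5 three times, with the following solutions. All signs are independent.

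| chart | equations | solutions | $r$ |
|---|---|---|---|
| $x_1=1,\ x_3=x_0=0$ | $W_1=0$ | $x_2=0,\pm\sqrt3$ | 3 |
| $x_3=1,\ x_0=0$ | $W_1=W_2=0$ | $(x_1,x_2)=(0,0),\ (\pm2^{-1/2},\pm2^{-1/2})$ | 5 |
| $x_0=1$ | $W_1=W_2=W_0=0$ | $(x_1,x_2)=(0,0),\ (\pm1,\pm1)$, with $x_3=x_1x_2$ | 5 |

In each row the next component is non-zero. It equals $3x_2^2-1$ in the first row and $-\nu$ in the second. In the third it is non-zero because $|W|=|q|^3$.

The solutions are also simple. In the first row, $W_1=x_2(3-x_2^2)$. At the points with $x_1=x_2=0$, the linear parts of the equations are $-x_2$, $-x_1$ and, in the last row, $-x_3$. At the remaining points, $W_1=W_2=0$ is locally equivalent to
$$x_2=\sigma x_1,\qquad 2x_1^2=x_0^2+x_3^2,$$
with $\sigma=\pm1$. Modulo these equations, $W_0=\nu(\sigma x_0-x_3)$. The resulting systems are triangular with simple solutions.

The root counts go $3\to9\to23\to51$. ∎

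## 6. Proof of Theorem 3

### Lower bounds

Write $v=v_1i+v_2j+v_3k$. On each half-space $\pm v_3>0$, the functions $(x,s,v_1,v_2)$ are coordinates, and $1,v,i,j$ is a real basis of $\mathbb H$. We may find roots and test their simplicity in these coordinates and this moving basis.

For each $l\ge1$, let $p_l$ be a polynomial of degree $l$ with $l$ distinct zeros in the interval $\mathcal I=(-\sqrt{s_*}/2,\sqrt{s_*}/2)$. A solution with $(x,s)$ close to $(x_*,s_*)$ and $v_1,v_2\in\mathcal I$ gives two roots in $U$, one in each half-space. Put $b=\lfloor D/2\rfloor$.

*A fixed perturbation.* Let $A_{\rm lin},B_{\rm lin}$ be the linear parts of $A,B$ at $(x_*,s_*)$. By hypothesis they are affine coordinates on the $(x,s)$-plane. Choose distinct real numbers $c_1,\dots,c_b$ so small that each $p_D-c_l$ has $D$ simple zeros in $\mathcal I$. Put
$$g=\prod_{l=1}^b(A_{\rm lin}-c_lB_{\rm lin}),\qquad H=-p_D(v_1)-v+p_D(v_2)\,i+g(x,s)\,j.$$
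Since $s$ has degree two in $q$, we have $\deg H\le D$. For $\varepsilon\neq0$ and $v_3\ne0$, the equation $F+\varepsilon H=0$ reads
$$A=\varepsilon p_D(v_1),\qquad B=\varepsilon,\qquad p_D(v_2)=0,\qquad g=0.$$
Substitute $(A_{\rm lin},B_{\rm lin})=(\varepsilon\alpha,\varepsilon\beta)$ and divide by the appropriate powers of $\varepsilon$. The resulting system is polynomial in $\varepsilon$, and at $\varepsilon=0$ it is
$$\alpha=p_D(v_1),\qquad\beta=1,\qquad p_D(v_2)=0,\qquad\prod_{l=1}^b(\alpha-c_l\beta)=0.$$
This has $bD^2$ simple real solutions, which persist for small $\varepsilon$. Hence $Z_{\rm fix}(D)\ge2bD^2$.

*Arbitrary small perturbations.* Put
$$H_\varepsilon=\varepsilon\Bigl(-p_D(v_1)-p_{D-1}(v_2)\,v+i\prod_{l=1}^D(x-x_*-l\varepsilon^2)+j\prod_{l=1}^b(s-s_*-l\varepsilon^2)\Bigr).$$
This map has degree at most $D$ and tends to zero with $\varepsilon$. For $v_3\neq0$, the equation $F+H_\varepsilon=0$ says that both products vanish and that
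$$p_D(v_1)=A/\varepsilon,\qquad p_{D-1}(v_2)=B/\varepsilon.$$
The products have $Db$ simple common zeros $(x,s)$. At each of them, $A/\varepsilon$ and $B/\varepsilon$ are $O(\varepsilon)$. So for small $\varepsilon$ the last two equations have $D(D-1)$ simple solutions $(v_1,v_2)\in\mathcal I^2$. The full system is block triangular, so these solutions are simple for it too. Hence $Z_{\rm all}(D)\ge2bD^2(D-1)$.

### Upper bounds

The bound on $Z_{\rm all}$ is Bézout's theorem. For $Z_{\rm fix}$, fix $H$. We first record a count.

**Lemma 7.** *Let $\Lambda\subset\mathbb C^4$ be an affine subspace of dimension $l\in\{2,3\}$. The equation $F(q)+\varepsilon H(q)=0$ has at most $K_l$ isolated solutions $(q,\varepsilon)\in\Lambda\times\mathbb C^*$.*

*Proof.* These finitely many solutions remain isolated for $l+1$ generic linear combinations of the four equations. Choose affine coordinates on $\Lambda$ that are non-zero at all of them. Let $\Delta_l$ be the standard simplex. The exponents of the equations lie in the polytope
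$$Q=\operatorname{conv}\bigl(N\Delta_l\times\{0\},\ D\Delta_l\times\{1\}\bigr).$$
The Bernstein–Kushnirenko theorem [B] bounds the number of isolated solutions in $(\mathbb C^*)^{l+1}$ by
$$(l+1)!\operatorname{vol}Q=(l+1)\int_0^1\bigl((1-t)N+tD\bigr)^l\,dt=K_l.\qquad∎$$

Let $S$ be the set of $(q,\varepsilon)\in\mathbb C^4\times\mathbb C^*$ such that $q$ is a simple complex root of $F+\varepsilon H$. It is empty or a smooth algebraic curve on which $\varepsilon$ is a local coordinate. We divide its irreducible components into two kinds.

*Components on which $F\equiv0$.* On such a component $H\equiv0$ as well. Every point of its projection to $\mathbb C^4$ is then a root for all $\varepsilon$. By simplicity, the projection is a single point.

If this point is in $U$, it lies on $\Sigma$. It is then an isolated zero of $H$ on the complex quadric surface $\{x=x_*,\,s=s_*\}$. By Bézout's theorem there are at most $2D^2$ such points.

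*The other components.* Here $\varepsilon$ is a rational function of $q$, because $F=-\varepsilon H$. These components therefore project birationally onto distinct curves $C\subset\mathbb C^4$.

A generic hyperplane meets each $C$ in $\deg C$ points, and these give isolated solutions as in Lemma 7. The same holds for a generic plane in $\{x=x_*\}$ and the curves contained in that hyperplane. Thus
$$\sum_C\deg C\le K_3,\qquad\sum_{C\subset\{x=x_*\}}\deg C\le K_2.\tag{4}$$

As $\varepsilon\to0$, all roots in $U$ approach $\Sigma$. So for small $\varepsilon$, those on components of the second kind lie on the finitely many branches $\gamma$ of the closures of these components that are centred on $\Sigma\times\{0\}$. Each branch has $\operatorname{ord}_\gamma\varepsilon$ points over a small $\varepsilon\ne0$.

Near a point of $\Sigma$ some $v_i$ is non-zero. The components of $F$ therefore generate the local ideal
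$$(A,B)=(x-x_*,\ s-s_*).$$
Since $F=-\varepsilon H$ on $\gamma$, it follows that
$$\operatorname{ord}_\gamma\varepsilon\le\min\{\operatorname{ord}_\gamma(x-x_*),\ \operatorname{ord}_\gamma(s-s_*)\}.$$

If $C\not\subset\{x=x_*\}$, the sum of $\operatorname{ord}_\gamma(x-x_*)$ over the branches belonging to $C$ is at most $\deg C$. If $C\subset\{x=x_*\}$, then $s\not\equiv s_*$ on $C$, because $F\not\equiv0$ there. The sum of $\operatorname{ord}_\gamma(s-s_*)$ is then at most $2\deg C$. By (4),
$$\sum_\gamma\operatorname{ord}_\gamma\varepsilon\le K_3+K_2.$$

Adding the two kinds gives $z(F+\varepsilon H)\le K_3+K_2+2D^2$ for all small $\varepsilon\ne0$. ∎

## References

[B] D. N. Bernstein, The number of roots of a system of equations, *Funct. Anal. Appl.* 9 (1975), 183–185.

[EN] S. Eilenberg and I. Niven, The "fundamental theorem of algebra" for quaternions, *Bull. Amer. Math. Soc.* 50 (1944), 246–248.

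[H] J. Harris, *Algebraic Geometry: A First Course*, Springer, 1992.

[IN] M. Illmer and T. Netzer, A note on polynomial equations over algebras, arXiv:2209.14725.

[KK] K. Kaveh and A. G. Khovanskii, Mixed volume and an extension of intersection theory of divisors, *Mosc. Math. J.* 10 (2010), 343–375.

[L] R. Laniewski, Radial reduction, spherical splitting and root counts for two-sided quaternionic polynomials, arXiv:2610.33082.

[La] R. Lazarsfeld, *Positivity in Algebraic Geometry I*, Springer, 2004.

[PS] A. Pogorui and M. Shapiro, On the structure of the set of zeros of quaternionic polynomials, *Complex Var. Theory Appl.* 49 (2004), 379–389.

[W] A. S. Wilmshurst, The valence of harmonic polynomials, *Proc. Amer. Math. Soc.* 126 (1998), 2077–2081.
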